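\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathfrak H}
\newcommand{\M}{\mathcal M}
\newcommand{\QM}{\mathcal{QM}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Mer}{Mer}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Iterated primitives over arbitrary differential fields]{Iterated primitives of quasimodular forms for Fuchsian groups over arbitrary differential fields}
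\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matthes proved that the iterated primitives of meromorphic quasimodular forms for $\SL_2(\ZZ)$ form a shuffle algebra over $\CC(E_2,E_4,E_6,q)$. We prove this for every lattice in $\SL_2(\RR)$, with $\CC(q)$ replaced by any differential field of meromorphic functions which does not contain $\tau$ and over which the nonconstant automorphic functions are transcendental. This property characterizes lattices among non-elementary Fuchsian groups. We also allow integrands which mix forms for different lattices, evaluated at arbitrary holomorphic arguments, and in that setting no transcendence hypothesis is needed. As an application we obtain an Ax--Lindemann--Weierstrass theorem for iterated primitives in several arguments, whose hypotheses are necessary and sufficient.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

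By a theorem of Mahler, \cite{Mahler}, the Eisenstein series $E_2,E_4,E_6$ satisfy no algebraic relation over $\CC(\tau,q)$, where $q=e^{2\pi i\tau}$. Pa\c{s}ol and Zudilin, \cite{PZ}, showed that the primitives of three particular meromorphic modular forms can be added to this list, and Matthes, \cite{Matthes}, found the structure behind their result. Let $\QM$ be the algebra of meromorphic quasimodular forms for $\SL_2(\ZZ)$, let $\delta=d/d\tau$, and let $\cC$ be a complement of $\delta(\QM)$ in $\QM$. For $K=\CC(E_2,E_4,E_6,q)$, his main theorem states that
\begin{equation}\label{eqn:map}
K\langle\cC\rangle\longrightarrow\cI^{\QM},\qquad [f_1|\ldots|f_r]\mapsto I(f_1,\ldots,f_r),
\end{equation}
is an isomorphism from the shuffle algebra on $\cC$ to the $K$-span of all iterated primitives of elements of $\QM$. Broedel, Duhr and Matthes, \cite{BDM}, extended these results to subgroups of $\SL_2(\ZZ)$ of finite index and genus zero.

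Our aim is to remove the restrictions on the group, on the coefficients, and on the argument of the forms. For a domain $U\subset\CC$ with coordinate $z$, write $\Mer(U)$ for its field of meromorphic functions and $D=d/dz$. A \emph{coefficient field} on $U$ is any field $\CC\subset F\subset\Mer(U)$ with $D(F)\subset F$. For a Fuchsian group $\Gamma$, write $\QM(\Gamma)$ for its algebra of meromorphic quasimodular forms, and fix a nonconstant automorphic function $x_\Gamma$. A \emph{lattice} is a discrete subgroup of $\SL_2(\RR)$ of finite covolume. It may have any genus, and it may be cocompact or non-arithmetic.

\begin{theorem}[see Section \ref{ssec:lattices} below]\label{thm:A}
Let $\Gamma$ be a lattice, and let $F$ be a coefficient field on a domain in the upper half-plane $\HH$, such that $\tau\notin F$ and $x_\Gamma$ is transcendental over $F$. Let $K$ be the field generated by $F$ and $\QM=\QM(\Gamma)$. Then \eqref{eqn:map} is an isomorphism, for every complement $\cC$ of $\delta(\QM)$ in $\QM$.
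\end{theorem}

Matthes' theorem is the case $\Gamma=\SL_2(\ZZ)$, $F=\CC(q)$. Neither hypothesis on $F$ can be omitted: $\tau$ is a primitive of $1$, and without the second hypothesis $F$ could contain other primitives.

Theorem \ref{thm:A} comes from a more general result, in which the integrands may have coefficients in $F$. A \emph{pair} $(\Gamma,\varphi)$ consists of a lattice and a nonconstant holomorphic map $\varphi:U\to\HH$. It is \emph{transcendental over $F$} if $x_\Gamma\circ\varphi$ is. Two pairs $(\Gamma,\varphi)$ and $(\Gamma',\varphi')$ are \emph{equivalent} if $\varphi'=g\varphi$ for some $g\in\SL_2(\RR)$ such that $g^{-1}\Gamma'g$ is commensurable with $\Gamma$.

\begin{theorem}[see Section \ref{ssec:lattices} below]\label{thm:B}
Let $F$ be any coefficient field and let $(\Gamma_i,\varphi_i)$ be any family of pairs with $D\varphi_i\in F$. Let $R$ be the $F$-algebra generated by all $f\circ\varphi_i$ with $f\in\QM(\Gamma_i)$, let $K=\Frac R$, and let $\cI^R$ be the $K$-span of the iterated primitives of elements of $R$. Then $D(K)\cap R=D(R)$, and
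\[
K\langle\cC\rangle\cong\cI^R
\]
for every $\CC$-linear complement $\cC$ of $D(R)$ in $R$.
\end{theorem}

The condition $D\varphi_i\in F$ ensures that $R$ is closed under $D$. A complement $\cC$ is described in Proposition \ref{prop:tensor} and Theorem \ref{thm:complement}.

The criterion of Ax--Lindemann--Weierstrass type in \cite{Matthes} concerns the single argument $\tau$. Theorem \ref{thm:B} gives one for several arguments. Let $\mathcal P(\Gamma,\varphi)$ be the $\CC$-algebra generated by the elements of $\QM(\Gamma)$ and their iterated primitives, all evaluated at $\varphi$.

\begin{theorem}[see Section \ref{ssec:ALW} below]\label{thm:C}
Let $(\Gamma_1,\varphi_1),\ldots,(\Gamma_n,\varphi_n)$ be pairs and let $F$ be a coefficient field containing the $\varphi_i$. The following are equivalent.
\begin{itemize}
\item[(i)] The pairs are pairwise inequivalent, and each is transcendental over $F$.
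\item[(ii)] If, for each $i$, $G_i$ is a family in $\mathcal P(\Gamma_i,\varphi_i)$ which is algebraically independent over $\CC(\varphi_i)$, then $G_1\sqcup\ldots\sqcup G_n$ is algebraically independent over $F$.
\end{itemize}
\end{theorem}

For instance, take $E_2,E_4,E_6$ and all repeated primitives of the three forms of Pa\c{s}ol--Zudilin, and evaluate them at $z$, $\sqrt2z$, $z^2$ and $e^z$. The resulting functions are algebraically independent over the field of all meromorphic functions on $\CC$; see Example \ref{ex:PZ}.

Our last result shows that lattices are exactly the non-elementary groups for which Theorem \ref{thm:A} holds, although the original statement, with $F=\CC(q)$, is true for all of them.

\begin{theorem}[see Section \ref{ssec:infinite} below]\label{thm:D}
Let $\Gamma$ be a non-elementary Fuchsian group of infinite covolume.
\begin{itemize}
\item[(i)] The conclusion of Theorem \ref{thm:A} holds if $\tau\notin F$ and $F$ consists of functions meromorphic on a disc centred at a real limit point of $\Gamma$.
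\item[(ii)] It fails for some coefficient field $F$ such that $\tau\notin F$ and every nonconstant automorphic function is transcendental over $F$.
\end{itemize}
\end{theorem}

As in \cite{Matthes}, the criterion of \cite{DDMS} reduces the shuffle theorems to the equality $D(K)\cap R=D(R)$. In \emph{loc.\ cit.} the corresponding equality is proved by factorization in $\CC[E_2,E_4,E_6]$. We instead expand a primitive as a series of decreasing weight, and use the depth to show that the series terminates.

The other ingredient is the independence of the forms themselves over $F$, Theorem \ref{thm:disjoint}, for which we claim no essential novelty. It is a form of the strong minimality and geometric triviality of Schwarzian equations. These are due to Freitag--Scanlon, \cite{FS}, for the $j$-function (see \cite{Aslanyan} for arbitrary arguments), to Casale--Freitag--Nagloo, \cite{CFN}, in genus zero, and to Bl\'azquez-Sanz--Casale--Freitag--Nagloo, \cite{BCFN}, in general. We include a proof, by the method of \cite{Ax} and \cite{BCFN}, of the precise version we need. Theorem \ref{thm:C} adds iterated primitives to these results, which go back to Pila's theorem, \cite{Pila}. The Ax--Schanuel theorem of \cite{BCFN} for connections also bears on Eichler integrals, as these solve linear differential equations on the modular curve. General primitives do not: the $\SL_2(\ZZ)$-translates of $I(j)$ span an infinite-dimensional space.

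If a pair is algebraic over $F$, Theorem \ref{thm:B} absorbs its forms into the coefficients. In particular, we do not address which forms have primitives with integral Fourier coefficients, the question studied in \cite{PZ}.

\subsection*{Contents}
Sections \ref{sec:2} and \ref{sec:3} collect what we need about quasimodular forms and iterated primitives. Section \ref{sec:4} treats linear disjointness. The four theorems above are proved in Section \ref{sec:5}. In Section \ref{sec:6} we make the complement explicit in every genus and give an application.

\section{Meromorphic quasimodular forms for Fuchsian groups}\label{sec:2}

\subsection{Reminder}
Let $\Gamma\subset\SL_2(\RR)$ be a non-elementary discrete subgroup; it is Zariski dense in $\SL_2(\CC)$. For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, put $f[\gamma]_k(\tau)=(c\tau+d)^{-k}f(\gamma\tau)$. Let $\M_k=\M_k(\Gamma)$, for $k\in\ZZ$, be the space of meromorphic functions $f$ on $\HH$ with $f[\gamma]_k=f$ for all $\gamma\in\Gamma$. If $\Gamma$ is a lattice, we also require $f$ to be meromorphic at the cusps, so that $\M_0$ is the function field of a compact Riemann surface. Put $\M=\sum_k\M_k$ and
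\[
x=x_\Gamma\in\M_0,\qquad y=\delta x\in\M_2,\qquad E=\frac{\delta y}{2y}.
\]
The transformation laws of logarithmic and Schwarzian derivatives give
\begin{equation}\label{eqn:serre}
E[\gamma]_2=E+\frac{c}{c\tau+d},\qquad \delta E=E^2+\rho y^2,\qquad \delta f-kEf\in\M_{k+2}\quad(f\in\M_k),
\end{equation}
with $\rho\in\M_0$.

\begin{definition}
The algebra of \emph{meromorphic quasimodular forms} for $\Gamma$ is $\QM=\M[E]$. Its part of weight $k$ is $\QM_k=\sum_{r\geq0}\M_{k-2r}E^r$.
\end{definition}

Another choice of $x$ changes $E$ by an element of $\M_2$. For $\SL_2(\ZZ)$ we have $E-\frac{\pi i}{6}E_2\in\M_2$, so we recover the algebra of \cite{Matthes}.

\begin{lemma}\label{lem:free}
The sum $\M=\sum_k\M_k$ is direct, and $E,\tau$ are algebraically independent over $\M$.
\end{lemma}
\begin{proof}
Suppose that $\sum f_{k,r,s}E^r\tau^s=0$ with $f_{k,r,s}\in\M_k$. Fix $\tau_0$ which is not a pole of any function involved, and put $J=c\tau_0+d$. Evaluation at $\gamma\tau_0$ gives
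\[
\sum f_{k,r,s}(\tau_0)\,J^k\,(J^2E(\tau_0)+cJ)^r\,(\gamma\tau_0)^s=0
\]
for $\gamma\in\Gamma$, hence identically on $\SL_2(\CC)$. The three functions $J$, $J^2E(\tau_0)+cJ$ and $\gamma\tau_0$ generate the function field of $\SL_2$, so they are algebraically independent. Thus all $f_{k,r,s}(\tau_0)$ vanish.
\end{proof}

In particular $\QM$ is graded, and $\QM_0=\M_0[E/y]$ is a polynomial ring. The \emph{depth} of a form is its degree in $E$. If $f\in\QM_k$ has leading term $mE^p$, then by \eqref{eqn:serre}
\begin{equation}\label{eqn:depth}
\delta f=(k-p)\,mE^{p+1}+(\text{terms of depth}\leq p).
\end{equation}
Hence $\delta$ raises the depth by exactly one in negative weight, and induction on the depth gives
\begin{equation}\label{eqn:low}
\QM_k=\delta(\QM_{k-2})\oplus\M_k\qquad(k\leq1).
\end{equation}
We may therefore fix a graded subspace $\cC_0=\cC_0(\Gamma)$, equal to $\M_k$ in each weight $k<0$, such that
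\[
\QM=\CC\oplus\QM^+,\qquad \QM^+:=\delta(\QM)\oplus\cC_0.
\]

\subsection{Extension of scalars}
All tensor products are over $\CC$. Since $\CC$ is algebraically closed, tensor products of domains are domains.

\begin{lemma}\label{lem:split}
Let $V$ be a $\CC$-vector space with an endomorphism $\partial$, and let $\nabla=\partial\otimes1+1\otimes\delta$. Then $\nabla$ is injective on $V\otimes\QM^+$, and
\[
V\otimes\QM^+=\nabla(V\otimes\QM^+)\oplus(V\otimes\cC_0).
\]
\end{lemma}
\begin{proof}
Let $h\in V\otimes\QM^+$ be nonzero, with component of highest weight $h_N$. The component of highest weight of $\nabla h$ is $(1\otimes\delta)h_N$, a nonzero element of $V\otimes\delta(\QM)$. This proves the injectivity and that the sum is direct.

Given a homogeneous $f_0\in\QM^+$, write successively $f_i=c_i+\delta f_{i+1}$ with homogeneous $c_i\in\cC_0$ and $f_{i+1}\in\QM^+$. The weight drops by two at each step. Once it is negative, the depth drops as well, so $f_i=0$ for large $i$. Hence $v\otimes f_0\equiv\sum_i(-\partial)^iv\otimes c_i$ modulo the image of $\nabla$.
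\end{proof}

The next proof uses the standard action of $\mathfrak{sl}_2$ on quasimodular forms; see \cite[Section 5]{Zagier}.

\begin{lemma}\label{lem:simple}
Let $F\supset\CC$ be a field, and extend $\delta$ to $F\otimes\QM$ by $F$-linearity.
\begin{itemize}
\item[(i)] Every nonzero homogeneous $\delta$-stable ideal $\mathfrak a\subset F\otimes\QM$ contains $1$.
\item[(ii)] Let $h$ be a quotient of homogeneous elements of $F\otimes\QM$. If $\delta h\in F\otimes\QM$, then $h\in F\otimes\QM$. If $\delta h=0$, then $h\in F$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) First let $F=\CC$. Choose a nonzero homogeneous $g\in\mathfrak a$ of minimal depth $p$. Nonzero elements of $\M_k$ are units, so we may assume that $g$ is monic in $E$, of weight $2p$. Division with remainder and \eqref{eqn:depth} give $\delta g=(pE+b)g$ with $b\in\M_2$. Let $\mathfrak d=\partial/\partial E$. By \eqref{eqn:serre}, the derivation $[\mathfrak d,\delta]$ is multiplication by $k$ on $\QM_k$. Therefore
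\[
\delta\left(\frac{\mathfrak dg}{g}\right)=\mathfrak d\left(\frac{\delta g}{g}\right)-2p=-p.
\]
It follows that $p\tau\in\Frac\QM$. By Lemma \ref{lem:free}, $p=0$ and $g=1$.

In general, choose a nonzero homogeneous $\sum_{i=1}^mc_i\otimes g_i\in\mathfrak a$ with $m$ minimal; the $c_i$ are then $\CC$-linearly independent. The first entries $g_1'$ of all elements $\sum_{i=1}^m c_i\otimes g_i'\in\mathfrak a$ form a nonzero homogeneous $\delta$-stable ideal of $\QM$. So we may assume that $g_1=1$. Applying $\delta$ gives a shorter element of $\mathfrak a$, which must vanish. Hence all $g_i$ are constant, and $\mathfrak a$ meets $F^\times$.

(ii) Apply (i) to the ideal of those $g$ for which $gh\in F\otimes\QM$. The last assertion follows because the kernel of $\delta$ on $F\otimes\QM$ is $F$.
\end{proof}

\subsection{Change of group}
Let $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\RR)$, $\Gamma'=g^{-1}\Gamma g$ and $J=c\tau+d$. The map $f\mapsto f[g]_k$ is an isomorphism $\M_k(\Gamma)\to\M_k(\Gamma')$. If $E'$ is formed from $x\circ g\in\M_0(\Gamma')$, then
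\begin{equation}\label{eqn:conj}
f\circ g=J^kf[g]_k\quad(f\in\M_k(\Gamma)),\qquad E\circ g=J^2E'+cJ.
\end{equation}

\begin{lemma}\label{lem:comm}
If $\Gamma_1,\ldots,\Gamma_m$ are commensurable lattices, then the algebra generated by the $\QM(\Gamma_i)$ is $\QM(\Gamma'')$ for a subgroup $\Gamma''\subset\Gamma_1$ of finite index.
\end{lemma}
\begin{proof}
Choose $\Gamma'\subset\bigcap\Gamma_i$ normal and of finite index in $\Gamma_1$. The forms $E$ of the various groups differ by elements of $\M_2(\Gamma')$. So the algebra in question is $A[E]$, with $E$ formed for $\Gamma_1$ and $A$ a graded algebra between $\M(\Gamma_1)$ and $\M(\Gamma')$. The ring $A_0$ is a field, being finite over $\M_0(\Gamma_1)$. Every nonzero $f\in A_k$ is a unit, since $f^2y^{-k}\in A_0$.

The finite group $\Gamma_1/\Gamma'$ acts on $\M(\Gamma')$ with invariants $\M(\Gamma_1)$. By Galois theory, $\Frac A=\Frac\M(\Gamma'')$ for an intermediate group $\Gamma''$, and $A\subset\M(\Gamma'')$. Comparing homogeneous components shows that every element of $\M_k(\Gamma'')$ is a quotient of homogeneous elements of $A$. Thus $A=\M(\Gamma'')$.
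\end{proof}

\section{Iterated primitives}\label{sec:3}

Let $(\Lambda,D)$ be a differential domain with $\ker D=\CC$, and let $K\subset\Lambda$ be a differential subfield containing $\CC$. A \emph{system of iterated primitives} is a family of $\CC$-multilinear maps $I:K^r\to\Lambda$, $r\geq0$, such that
\[
I(\emptyset)=1,\qquad D\,I(f_1,\ldots,f_r)=f_1\,I(f_2,\ldots,f_r),
\]
and such that $I$ takes shuffle products of words to products.

Such a system is constructed in \cite[Section 4]{Matthes} for formal Laurent series. Expanding at a point $z_0\in U$, and applying that construction to the series $(z-z_0)f_i$, we get one for $K\subset\Mer(U)$ with values in $\CC(\!(z-z_0)\!)[\log(z-z_0)]$. Our results hold for every system. In particular they hold for the expansions at the cusp used in \cite{Matthes}, where the derivation differs from ours by the factor $2\pi i$.

Part (ii) of the following proposition is a case of \cite[Theorem 2.1]{DDMS}. We recall the short proof.

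\begin{proposition}\label{prop:shuffle}
Let $R\subset K$ be a differential $\CC$-subalgebra and let $\cC\subset R$ be a subspace with $R=D(R)+\cC$.
\begin{itemize}
\item[(i)] Every iterated primitive of elements of $R$ is an $R$-linear combination of the $I(w)$, where $w$ runs through the words in $\cC$.
\item[(ii)] If $\cC\cap D(K)=0$, then $I:K\langle\cC\rangle\to\cI^R$ is an isomorphism of $K$-algebras.
\end{itemize}
\end{proposition}
\begin{proof}
(i) Let $\mathcal J$ be the $R$-span of the $I(w)$. If $f=c+Ds$ with $c\in\cC$ and $s\in R$, then
\[
fI(w)=D\bigl(I(cw)+sI(w)\bigr)-s\,DI(w).
\]
Induction on the length of $w$ gives $\mathcal J\subset D(\mathcal J)$. As $\CC\subset\mathcal J$, every primitive of an element of $\mathcal J$ lies in $\mathcal J$, and (i) follows.

(ii) It remains to prove injectivity. Consider nontrivial relations $\sum a_wI(w)=0$ with $a_w\in K$, where the $w$ are words in a basis of $\cC$. Choose one whose maximal length $m$ is smallest, and which then has the fewest words of length $m$. We have $m\geq1$, and we may assume that one word of length $m$ has coefficient $1$. By minimality, the derivative of the relation is trivial. That is, $Da_w+\sum_ba_{bw}b=0$ for every $w$, where $b$ runs through the basis. For $w$ of length $m$ this gives $a_w\in\CC$. For $w$ of length $m-1$ it then gives $\sum_ba_{bw}b\in\cC\cap D(K)=0$. So all coefficients of length $m$ vanish, a contradiction.
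\end{proof}

\section{Linear disjointness}\label{sec:4}

\subsection{Functions meromorphic at a limit point}

\begin{proposition}\label{prop:boundary}
Let $\Gamma$ be non-elementary and let $V$ be a disc centred at a real limit point of $\Gamma$. Then $\Mer(V)\otimes\QM\to\Mer(V\cap\HH)$ is injective. In particular, $x$ is transcendental over $\Mer(V)$.
\end{proposition}
\begin{proof}
Hyperbolic fixed points are dense in the limit set. By \eqref{eqn:conj}, composition with $g\in\SL_2(\RR)$ takes a nontrivial relation for $\Gamma$ to one for $g^{-1}\Gamma g$. So we may assume that the coefficients are germs at $0$, and that $\Gamma$ contains $\operatorname{diag}(\lambda^{1/2},\lambda^{-1/2})$ with $0<\lambda<1$. Then $f(\lambda\tau)=\lambda^{-k/2}f(\tau)$ for all $f\in\QM_k$.

Suppose that $\sum c_\nu f_\nu=0$, where the $f_\nu\in\QM_{k_\nu}$ are linearly independent and $c_\nu=a_\nu\tau^{e_\nu}+\ldots$ with $a_\nu\neq0$. Replace $\tau$ by $\lambda^m\tau$ and let $m\to\infty$. The dominant terms give $\sum a_\nu\tau^{e_\nu}f_\nu=0$, summed over those $\nu$ for which $e_\nu-k_\nu/2$ is minimal. This contradicts Lemma \ref{lem:free}.
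\end{proof}

\subsection{Arbitrary coefficient fields}

\begin{theorem}\label{thm:disjoint}
Let $F$ be a coefficient field and let $(\Gamma_i,\varphi_i)$, $1\leq i\leq n$, be pairwise inequivalent pairs, transcendental over $F$, with $D\varphi_i\in F$. Then the evaluation map
\[
F\otimes\QM(\Gamma_1)\otimes\cdots\otimes\QM(\Gamma_n)\longrightarrow\Mer(U)
\]
is injective.
\end{theorem}
\begin{proof}
Write $x_i,y_i,E_i,\rho_i$ for the functions of Section \ref{sec:2} for $\Gamma_i$, composed with $\varphi_i$. Let $L$ be the field generated by the image of the evaluation map and the $\varphi_i$, and let $\Omega=\Omega_{L/F}$ be the module of K\"ahler differentials. Elements of $L$ are algebraically independent over $F$ if and only if their differentials are linearly independent over $L$.

Since $D(F)\subset F$, there is a Lie derivative $\mathcal L$ on $\Omega$, given by $\mathcal L(f\,dg)=Df\,dg+f\,d(Dg)$. Call its kernel the space of \emph{horizontal} forms. Horizontal forms which are independent over $\CC$ are independent over $L$, as one sees by applying $\mathcal L$ to a shortest relation with one coefficient equal to $1$.

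Dropping the index $i$, define $\alpha_0,\alpha_1,\alpha_2\in\Omega$ by
\[
dx=y\alpha_0,\qquad dy=2y(E\alpha_0+\alpha_1),\qquad dE=(E^2+\rho y^2)\alpha_0+2E\alpha_1+\alpha_2.
\]
Put $a=D\varphi\in F$. Using \eqref{eqn:serre} and the fact that $\rho$ is algebraic over $\CC(x)$, one computes
\begin{gather*}
d\alpha_0=2\alpha_0\wedge\alpha_1,\qquad d\alpha_1=\alpha_0\wedge\alpha_2,\qquad d\alpha_2=2\alpha_1\wedge\alpha_2,\\
\mathcal L\alpha_0=2a\alpha_1,\qquad\mathcal L\alpha_1=a\alpha_2,\qquad\mathcal L\alpha_2=0.
\end{gather*}
Hence the polynomial
\[
\theta(T)=\alpha_0+2(T-\varphi)\alpha_1+(T-\varphi)^2\alpha_2-d\varphi
\]
has horizontal coefficients, and
\begin{equation}\label{eqn:MC}
d\theta=\theta\wedge\frac{\partial\theta}{\partial T}\qquad\text{if }\varphi\in F.
\end{equation}
Set $\theta(\infty)=\alpha_2$. For $c\in\mathbf P^1(F)$ with $c\neq\varphi$, put $u=1/(c-\varphi)$ and $v=(E-u)/y$. Then
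\begin{equation}\label{eqn:riccati}
dv-(\rho-v^2)dx=y^{-1}(u^2\alpha_0+2u\alpha_1+\alpha_2-du)\in L^\times\cdot\theta(c).
\end{equation}
Let $\psi:F\otimes\QM_0=(F\otimes\M_0)[E/y]\to L$ be evaluation on $F\otimes\M_0$, extended by $E/y\mapsto v$. The $F$-linear derivation $\vartheta=y^{-1}\delta$ of $F\otimes\QM_0$ sends $E/y$ to $\rho-(E/y)^2$. So \eqref{eqn:riccati} gives
\begin{equation}\label{eqn:psi}
d\psi(b)\equiv\psi(\vartheta b)\,dx\pmod{L\cdot\theta(c)}\qquad(b\in F\otimes\QM_0).
\end{equation}

\smallskip\noindent
\textit{Step 1: $\theta(c)\neq0$ for every $c\in\mathbf P^1(\CC)$.}
Otherwise $v$ is algebraic over $F(x)$ by \eqref{eqn:riccati}, so $\ker\psi$ is a nonzero proper ideal. Since $dx\neq0$, it is $\vartheta$-stable by \eqref{eqn:psi}. It generates a proper homogeneous $\delta$-stable ideal of $F\otimes\QM$, contrary to Lemma \ref{lem:simple}.

\smallskip\noindent
\textit{Step 2: reduction to two pairs, when all $\varphi_i$ lie in $F$.}
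Let $\mathfrak s\cong\mathfrak{sl}_2(\CC)$ be the space of polynomials in $T$ of degree at most $2$, viewed as vector fields on $\mathbf P^1$. Let $\eta_1,\ldots,\eta_m$ be a $\CC$-basis of the span of the coefficients of the $\theta_i$. It is an $L$-basis of $\Omega$, so $m$ is the transcendence degree of $L/F$. Write
\[
(\theta_1,\ldots,\theta_n)=\sum_\nu e_\nu\otimes\eta_\nu,\qquad e_\nu\in\mathfrak s^n.
\]
The $e_\nu$ are a basis of a subspace $\mathfrak h\subset\mathfrak s^n$. Equation \eqref{eqn:MC} reads
\[
\sum_\nu e_\nu\otimes d\eta_\nu=\sum_{\mu<\nu}[e_\mu,e_\nu]\otimes\eta_\mu\wedge\eta_\nu,
\]
so $\mathfrak h$ is a Lie subalgebra. The elements of a proper subalgebra of $\mathfrak s$ have a common zero in $\mathbf P^1(\CC)$. By Step 1, $\mathfrak h$ therefore surjects onto each factor. In particular $x_i,y_i,E_i$ are algebraically independent over $F$ for each $i$.

If $\mathfrak h=\mathfrak s^n$, then $m=3n$. The source of the evaluation map is a domain of transcendence degree $3n$ over $F$, so the map is injective. Otherwise, Goursat's lemma for simple Lie algebras shows that the projection of $\mathfrak h$ to some two factors $i\neq j$ is the graph of an automorphism of $\mathfrak s$. Thus there is a M\"obius transformation $g\in\SL_2(\CC)$ with
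\begin{equation}\label{eqn:graph}
\theta_j(gT)=g'(T)\,\theta_i(T).
\end{equation}

\smallskip\noindent
\textit{Step 3: the relation \eqref{eqn:graph} is impossible.}
Put $c=g^{-1}\varphi_j\in F$. Then $dx_j/y_j=g'(c)\theta_i(c)$. Suppose that $c\neq\varphi_i$, and form $v$ and $\psi$ for the $i$-th pair. Here $u\in F$, so $x_i$ and $v$ are algebraically independent over $F$. Hence $\psi$ identifies $\Frac(F\otimes\QM_0(\Gamma_i))$ with a subfield $N\subset L$. By \eqref{eqn:riccati}, $x_j$ is algebraic over $N$. The derivation $\vartheta$ and the congruence \eqref{eqn:psi} extend to $N(x_j)$. As $dx_i$ and $\theta_i(c)$ are independent, we get $\vartheta x_j=0$. So $\vartheta$ kills the coefficients of the minimal polynomial of $x_j$ over $N$. They lie in $F$ by Lemma \ref{lem:simple}(ii), contradicting the transcendence of $x_j$.

Therefore $\varphi_j=g\varphi_i$, and our relation becomes $dx_j/Dx_j=dx_i/Dx_i$. Let $P(x_i,x_j)=0$, where $P\in F[X,Y]$ is irreducible and has one coefficient equal to $1$. From $P_X\,dx_i+P_Y\,dx_j=0$ we obtain $P_X\,Dx_i+P_Y\,Dx_j=0$. Hence the polynomial obtained by applying $D$ to the coefficients of $P$ also vanishes at $(x_i,x_j)$. It is then a scalar multiple of $P$, hence zero, and $P\in\CC[X,Y]$.

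Thus $x_{\Gamma_i}$ and $x_{\Gamma_j}\circ g$ are algebraically dependent over $\CC$ on the connected open set $\HH\cap g^{-1}\HH$. If $g^{-1}\HH\not\subset\HH$, then $g^{-1}\HH$ contains a real point. That is a limit point of $\Gamma_i$, and Proposition \ref{prop:boundary} is violated. By symmetry, $g\HH=\HH$ and $g\in\SL_2(\RR)$. The stabilizer of $x_{\Gamma_j}\circ g$ in $\SL_2(\RR)$ is discrete and contains $g^{-1}\Gamma_jg$. It also contains a subgroup of finite index of $\Gamma_i$, because $x_{\Gamma_j}\circ g$ is algebraic over $\CC(x_{\Gamma_i})$. Two lattices in one discrete group are commensurable. So the two pairs are equivalent, a contradiction. This proves the theorem when all $\varphi_i$ lie in $F$.

\smallskip\noindent
\textit{Step 4: the general case.}
First consider a single pair, and suppose that $x$ is algebraic over the differential field $F(\varphi)$. Then so is $L$, and $d\varphi$ is a horizontal basis of $\Omega$. Hence $\theta=p(T)\,d\varphi$ with $p\in\mathfrak s$. A zero of $p$ in $\mathbf P^1(\CC)$ contradicts Step 1. So each $x_i$ is transcendental over $F(\varphi_i)$.

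Now let $F'\supset F(\varphi_i)$ be a coefficient field over which $x_i$ is transcendental. By the case already proved, $x_i,y_i,E_i$ are algebraically independent over $F'$. The differential field $F'(\varphi_j)$ has transcendence degree at most one over $F'$, so $x_i$ cannot be algebraic over it. Adjoining the $\varphi_j$ one at a time, we find that all pairs are transcendental over $F(\varphi_1,\ldots,\varphi_n)$. The theorem for this field implies it for $F$.
\end{proof}

\section{The algebraic structure of iterated primitives}\label{sec:5}

\subsection{Primitives in the fraction field}
In this subsection the groups are arbitrary non-elementary Fuchsian groups, and $(F,\partial)$ is an abstract differential field over $\CC$.

\begin{lemma}\label{lem:main}
Let $a\in F^\times$, and equip $R=F\otimes\QM$ with the derivation $D=\partial\otimes1+a\otimes\delta$. If $h\in\Frac R$ and $Dh\in R$, then $h\in R$.
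\end{lemma}
\begin{proof}
Invert all nonzero homogeneous elements of $R$ to obtain a graded ring $R'$. The formal series $\sum_{k\leq N}h_k$ with $h_k\in R'_k$ form a field. It contains $\Frac R$, and $D$ extends to it termwise. Expand $h$ in this way, and write $Dh=\sum f_k$ with $f_k\in R$ of weight $k$. Then
\begin{equation}\label{eqn:recursion}
a\,\delta h_{k-2}=f_k-\partial h_k\qquad(k\in\ZZ).
\end{equation}
If $h_k\in R$, then $h_{k-2}\in R$ by Lemma \ref{lem:simple}(ii). By descending induction, every $h_k$ lies in $R$.

Now take $k$ negative and smaller than all weights occurring in $Dh$, so that $f_k=0$. By \eqref{eqn:depth}, $\delta$ raises the depth of a nonzero $h_{k-2}$ by exactly one, whereas $\partial$ does not raise the depth. So \eqref{eqn:recursion} shows that either $h_{k-2}=0$, or $h_k\neq0$ and $h_{k-2}$ has smaller depth than $h_k$. Depths are non-negative, so only finitely many $h_k$ are nonzero.
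\end{proof}

\begin{proposition}\label{prop:tensor}
Let $a_1,\ldots,a_n\in F^\times$ and $R_i=F\otimes\QM(\Gamma_1)\otimes\cdots\otimes\QM(\Gamma_i)$. Equip $R_n$ with $D=\partial+\sum a_i\delta_i$, where $\delta_i$ acts on the factor $\QM(\Gamma_i)$.
\begin{itemize}
\item[(i)] If $h\in\Frac R_n$ and $Dh\in R_n$, then $h\in R_n$.
\item[(ii)] If $\cC_F$ is a complement of $\partial(F)$ in $F$, then
\[
R_n=D(R_n)\oplus\cC_F\oplus\bigoplus_{i=1}^nR_{i-1}\otimes\cC_0(\Gamma_i).
\]
\end{itemize}
\end{proposition}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial.

(i) Put $F'=\Frac R_{n-1}$. By Lemma \ref{lem:main}, $h=h'+h^+$ with $h'\in F'$ and $h^+\in F'\otimes\QM^+(\Gamma_n)$. The derivation respects this decomposition. So $Dh'\in R_{n-1}$, and $h'\in R_{n-1}$ by induction. The image of $h^+$ in $(F'/R_{n-1})\otimes\QM^+(\Gamma_n)$ is killed by $a_n^{-1}D$, so it vanishes by Lemma \ref{lem:split}.

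(ii) We have $R_n=R_{n-1}\oplus(R_{n-1}\otimes\QM^+(\Gamma_n))$. Apply Lemma \ref{lem:split} to $a_n^{-1}D$ on the second summand, and multiply the resulting decomposition by the unit $a_n$.
\end{proof}

\subsection{The shuffle theorems}\label{ssec:lattices}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Proposition \ref{prop:shuffle}, it suffices to show that $h\in K$ and $Dh\in R$ imply $h\in R$. This involves only finitely many pairs, so we may assume that the family is finite. We now simplify the data without changing $R$.

If $x_{\Gamma_i}\circ\varphi_i$ is algebraic over $F$, then so are its derivatives, and hence all of $\QM(\Gamma_i)\circ\varphi_i$. These functions generate, as an $F$-algebra, a coefficient field algebraic over $F$. We replace $F$ by this field and drop the pair. So we may assume that all pairs are transcendental.

Suppose that two pairs are equivalent, with $\varphi_j=g\varphi_i$, and put $J=c\varphi_i+d$. Then $J^2=D\varphi_i/D\varphi_j$ and $DJ=cD\varphi_i$ lie in $F$. Thus $J\in F^\times$: this is clear if $c=0$, and otherwise $J=D(J^2)/(2DJ)$. By \eqref{eqn:conj}, we may replace $(\Gamma_j,\varphi_j)$ by $(g^{-1}\Gamma_jg,\varphi_i)$. By Lemma \ref{lem:comm}, we may then replace each equivalence class by a single pair.

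Theorem \ref{thm:disjoint} now identifies $R$ with the ring $R_n$ of Proposition \ref{prop:tensor}, for $a_i=D\varphi_i$. Part (i) of that proposition completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Here $z=\tau$. By Theorem \ref{thm:disjoint}, $K=\Frac(F\otimes\QM)$. Let $f\in\QM\cap D(K)$, and write $f=\lambda+\delta g+c$ with $\lambda\in\CC$, $g\in\QM$ and $c\in\cC_0$. By Lemma \ref{lem:main},
\[
\lambda+c\in D(F)\oplus D(F\otimes\QM^+).
\]
Lemma \ref{lem:split} gives $c=0$. Moreover $\lambda\in D(F)$, so $\lambda=0$ because $\tau\notin F$. Thus $\QM\cap D(K)=\delta(\QM)$, and Proposition \ref{prop:shuffle} applies.
\end{proof}

\subsection{An Ax--Lindemann--Weierstrass theorem}\label{ssec:ALW}
By the chain rule, the iterated primitive of $f_1,\ldots,f_r\in\QM(\Gamma)$ evaluated at $\varphi$ is to be read as
\[
I\bigl((f_1\circ\varphi)D\varphi,\ldots,(f_r\circ\varphi)D\varphi\bigr).
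\]
These are iterated primitives of the $f_\nu\circ\varphi$ for the derivation $(D\varphi)^{-1}D$. Together with $\QM(\Gamma)\circ\varphi$, they generate $\mathcal P(\Gamma,\varphi)$.

\begin{proof}[Proof of Theorem \ref{thm:C}]
Assume (ii). By Lemma \ref{lem:free} we may take $G_i=\{x_{\Gamma_i}\circ\varphi_i\}$. For equivalent pairs these functions are algebraically dependent over $\CC$, so (i) follows.

Assume (i). Put $A_i=\CC[\varphi_i]\subset F$ and $D_i=(D\varphi_i)^{-1}D$. Write $Q_i$ and $C_i$ for $\QM(\Gamma_i)$ and $\cC_0(\Gamma_i)$ evaluated at $\varphi_i$. Since $D_i(A_i)=A_i$, Lemma \ref{lem:split} gives
\[
A_iQ_i=D_i(A_iQ_i)+A_iC_i.
\]
Let $V_i=(D\varphi_i)A_iC_i$. Let $\mathcal B_i$ be the family of products $b\,I(w)$, where $b$ runs through a basis of $Q_i$ and $w$ through the words in a basis of $V_i$. By Proposition \ref{prop:shuffle}(i), applied to $D_i$, the algebra $\mathcal P(\Gamma_i,\varphi_i)$ lies in the $A_i$-span of $\mathcal B_i$.

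By Theorem \ref{thm:disjoint}, the sum of the $V_i$ is direct and lies in the complement given by Proposition \ref{prop:tensor}(ii). Consider the shuffle products of tuples $(w_1,\ldots,w_n)$, where $w_i$ is a word in the basis of $V_i$. They are linearly independent, since the concatenation $w_1\cdots w_n$ occurs in exactly one of them. By Theorem \ref{thm:B}, the products $I(w_1)\cdots I(w_n)$ are linearly independent over $FQ_1\cdots Q_n$. Using Theorem \ref{thm:disjoint} again, we conclude that the products $\beta_1\cdots\beta_n$ with $\beta_i\in\mathcal B_i$ are linearly independent over $F$.

Let $G_i$ be as in (ii). The monomials in $G_i$ have coordinate vectors with respect to $\mathcal B_i$ which are linearly independent over $\CC(\varphi_i)$, and hence over $F$. The monomials in $G_1\sqcup\ldots\sqcup G_n$ have the tensor products of these as coordinate vectors. So they are linearly independent over $F$.
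\end{proof}

\subsection{Groups of infinite covolume}\label{ssec:infinite}

\begin{proof}[Proof of Theorem \ref{thm:D}]
For (i), repeat the proof of Theorem \ref{thm:A}, with Proposition \ref{prop:boundary} in place of Theorem \ref{thm:disjoint}.

For (ii), note that $\Gamma\backslash\HH$ is a noncompact Riemann surface, so it carries a nonconstant holomorphic function $x_0$. By H\"older's theorem, Euler's gamma function $G$ satisfies no algebraic differential equation. Hence the differential field generated by $x_0$ and $G\circ x_0$ has infinite transcendence degree. So one of these two functions, say $x\in\M_0$, is differentially transcendental.

Put $v_k=\delta^k(x-1/\tau)$ and $F=\CC(v_0,v_1,\ldots)$. By Lemma \ref{lem:free}, the elements $\tau,v_0,v_1,\ldots$ are algebraically independent, so $\tau\notin F$. On the other hand, $\tau=1/(x-v_0)\in K$. By \eqref{eqn:low}, every complement $\cC$ contains a nonzero element $1+\delta g$ with $g\in\QM$. Its primitives lie in $K$, so \eqref{eqn:map} is not injective.

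Finally, let $w\in\M_0$ be algebraic over $F$. Let $\xi$ be the derivation of $(\Frac\QM)(\tau)$ which kills $\QM$ and sends $\tau$ to $1$. Then
\[
0=\xi w=\sum_k\frac{\partial w}{\partial v_k}\,\xi v_k=\sum_k(-1)^k(k+1)!\,\frac{\partial w}{\partial v_k}\,\tau^{-k-2}.
\]
The partial derivatives lie in $F(w)$, over which $\tau$ is transcendental. So they all vanish, and $w$ is constant.
\end{proof}

\section{An explicit complement}\label{sec:6}

\subsection{A splitting in arbitrary genus}
Let $\Gamma$ be a lattice. In weight $k\leq1$, a complement of the derivatives is given by \eqref{eqn:low}. For $k\geq2$ we adapt the argument of \cite[Section 6]{Matthes}. See \cite{BDM} for subgroups of $\SL_2(\ZZ)$ of genus zero, and \cite{BF} for the relation with de Rham cohomology of modular curves.

Fix a point $p\in\HH$ which is not elliptic. Let $N_k$ be the set of integers $m\geq1$ such that some $g\in\M_{2-k}$, holomorphic at the cusps and outside $\Gamma p$, has a pole of order exactly $m$ at $p$. Let $\widetilde\M_k$ be the space of those $f\in\M_k$ such that
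\begin{itemize}
\item $f$ is holomorphic at the cusps,
\item the poles of $f$ in $\HH\setminus\Gamma p$ have order at most $k-1$,
\item the coefficient of $(\tau-p)^{1-k-m}$ in $f$ vanishes for every $m\in N_k$.
\end{itemize}

\begin{theorem}\label{thm:complement}
For every lattice and every $k\geq2$,
\[
\QM_k=\delta(\QM_{k-2})\oplus\M_{2-k}E^{k-1}\oplus\widetilde\M_k.
\]
\end{theorem}
\begin{proof}
By \eqref{eqn:depth}, a term of depth $r\neq0,k-1$ is congruent modulo derivatives to terms of smaller depth. So $\QM_k=\delta(\QM_{k-2})+\M_{2-k}E^{k-1}+\M_k$.

Suppose that $0\neq g\in\QM_{k-2}$ and $\delta g\in\M_{2-k}E^{k-1}\oplus\M_k$. Formula \eqref{eqn:depth} shows in turn that $g$ has depth at most $k-2$, that $\delta g\in\M_k$, and that $g$ has depth exactly $k-2$. It also provides $g_0\in\M_{2-k}$ such that $\delta^{k-2}g_0$ and $g$ have the same leading term. Bol's identity, \cite{Bol}, states that $\delta^{k-1}(\M_{2-k})\subset\M_k$. So $g-\delta^{k-2}g_0$ has modular derivative and depth less than $k-2$, and must vanish. It therefore remains to prove that
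\[
\M_k=\delta^{k-1}(\M_{2-k})\oplus\widetilde\M_k.
\]

If $g\in\M_{2-k}$ and $\delta^{k-1}g\in\widetilde\M_k$, then $g$ has no pole at the cusps or outside $\Gamma p$. By the definition of $N_k$, it has none at $p$ either. A holomorphic form of weight at most $0$ is constant, so $\delta^{k-1}g=0$.

Now let $f\in\M_k$ have a forbidden pole at a point $P\neq[p]$ of the compactified quotient. By the Riemann--Roch theorem, there is $w\in\M_0$ such that $g=wfy^{1-k}$ is holomorphic away from $P$ and $[p]$, and
\[
\ord_Pg=\begin{cases}\ord_Pf,&\text{if $P$ is a cusp},\\ \ord_Pf+k-1,&\text{otherwise.}\end{cases}
\]
At an elliptic point of order $e$ this is possible because $\ord_Py\equiv-1\pmod e$. Subtracting a multiple of $\delta^{k-1}g$ lowers the order of the pole at $P$, and does not change the polar parts away from $P$ and $[p]$. After finitely many steps, $f$ satisfies the first two conditions. We then remove the forbidden coefficients at $p$, starting with the most negative exponent, using the forms which define $N_k$.
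\end{proof}

\subsection{Algebraic independence at meromorphic arguments}
For $f\in\QM$, let $I^r(f)=I(1,\ldots,1,f)$ denote its $r$-fold primitive. The linear independence required in the next statement can be checked with Theorem \ref{thm:complement}.

\begin{corollary}\label{cor:surface}
Let $S$ be a connected Riemann surface and $U\subset S$ a disc. Let $(\Gamma_i,\varphi_i)$, $1\leq i\leq n$, be pairwise inequivalent pairs on $U$, such that each $\varphi_i$ extends meromorphically to $S$ with $\varphi_i(S)\not\subset\HH$. For each $i$, let $(f_{i,\nu})_\nu$ be a family in $\QM(\Gamma_i)$ which is linearly independent modulo $\CC+\delta(\QM(\Gamma_i))$. Then the functions
\[
(\delta^sx_{\Gamma_i})\circ\varphi_i\quad(0\leq s\leq2),\qquad I^r(f_{i,\nu})\circ\varphi_i\quad(r\geq1),
\]
taken over all $i$ and $\nu$, are algebraically independent over $\Mer(S)$.
\end{corollary}
\begin{proof}
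After shrinking $U$ we may use $z=\varphi_1$ as coordinate, so that $F=\Mer(S)$ is a coefficient field. The component of $\varphi_i^{-1}(\HH)$ containing $U$ is not all of $S$. Its boundary contains an arc, and hence a point at which $\varphi_i$ is finite, real and unramified. An algebraic equation for $x_{\Gamma_i}\circ\varphi_i$ over $F$ would persist up to this point, contradicting Proposition \ref{prop:boundary}. So the pairs are transcendental over $F$.

By Theorem \ref{thm:C}, it remains to treat a single pair $(\Gamma,\tau)$ over $\CC(\tau)$. We argue as in \cite{Matthes}. Choose an ordered basis of a complement $\cC$ which contains $1$ and the $f_\nu$, with $1$ smallest. Then $[1]$ and the $[1|\ldots|1|f_\nu]$ are Lyndon words. Lyndon words are algebraically independent in the shuffle algebra, by Radford's theorem, \cite{Radford}. Theorem \ref{thm:A} with $F=\CC$ shows that $\tau$ and the $I^r(f_\nu)$ are algebraically independent over $\Frac\QM$. Finally, $x,\delta x,\delta^2x$ are algebraically independent by Lemma \ref{lem:free}.
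\end{proof}

The condition $\varphi_i(S)\not\subset\HH$ is necessary, since otherwise $x_{\Gamma_i}\circ\varphi_i\in\Mer(S)$. It is automatic if $S$ is compact, which is the case of algebraic arguments, and if $S=\CC$.

\begin{example}\label{ex:PZ}
Let $\Gamma=\SL_2(\ZZ)$, $S=\CC$, and let $U$ be a small disc around $1+i$. The maps $z$, $\sqrt2z$, $z^2$ and $e^z$ send $U$ into $\HH$. They give inequivalent pairs, since no two are related by an element of $\operatorname{GL}_2^+(\mathbb Q)$. The forms
\[
\frac{\Delta}{E_4^2},\qquad\frac{E_4\Delta}{E_6^2},\qquad\frac{E_6\Delta}{E_4^3}
\]
of \cite{PZ} are linearly independent modulo $\CC+\delta(\QM)$, by \cite[Section 6]{Matthes}. Moreover $\CC(E_2,E_4,E_6)=\CC(j,\delta j,\delta^2j)$. Hence the values at these four arguments of $E_2,E_4,E_6$, and of all $r$-fold primitives of the three forms, are algebraically independent over $\Mer(\CC)$.
\end{example}

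\end{document}
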